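\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\cov}{\mathcal{S}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\scalar}[1]{\langle #1\rangle}
\begin{document}
\title[Differentiability in time of the densities]{Differentiability in time of the densities for the Navier--Stokes equations with noise}
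\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study how the density of a finite dimensional projection of a weak solution of the 3D Navier--Stokes equations with additive noise depends on time. Suppose that the noise is non--degenerate on the target space only. Then the density, with values in $L^1$, is H\"older continuous with the endpoint exponent $\frac12$. Beyond the diffusive scaling, it is also absolutely continuous. Suppose next that the noise acts on all modes, with amplitudes that may decay faster than any power. Then the whole law of every limit of Galerkin approximations is $C^\infty$ in time in total variation, and the densities are $C^\infty$ in time with values in Besov spaces of order larger than two.
\end{abstract}
\maketitle

\section{Introduction}

A weak solution of a three dimensional fluid equation may be singular at some times. If the fluid is randomly forced, one may hope that its statistics still evolve regularly. We examine this question for
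\begin{equation}\label{e:nse}
  \begin{cases}
    \dot u+(u\cdot\nabla)u+\nabla p=\nu\Delta u+\dot\eta,\\
    \Div u=0,
  \end{cases}
\end{equation}
set on the 3D torus (with zero mean) or on a smooth bounded domain of $\R^3$ (with no--slip condition). The force $\dot\eta$ is Gaussian, white in time and of trace class in space. The main object is the density $f(t)$ of the projection of $u(t)$ onto a finite dimensional space $F$.

In two dimensions such densities can be studied by Malliavin calculus \cite{MatPar}. In three dimensions the necessary bounds on the linearized equation are missing. Debussche and Romito \cite{DebRom}, developing an idea of \cite{FouPri}, showed nevertheless that $f(t)$ exists and belongs to $B^\alpha_{1,\infty}$ for $\alpha<1$, with some gain for stationary solutions. Romito \cite{RomHolder} then used a Fokker--Planck equation to reach $B^1_{1,\infty}$ and, under a hypoellipticity assumption, H\"older continuity in space.

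The dependence on time is the subject of Romito's paper \cite{RomTime}. It is proved there, for limits of Galerkin approximations, that $f$ is H\"older continuous with values in $L^1$ with every exponent below $\frac12$, and with values in $B^\alpha_{1,\infty}$ with every exponent below $\frac{1-\alpha}2$. The noise must have $F$ in its range, and the paper leaves open whether non--degeneracy of the projected covariance suffices. These exponents are recalled in \cite{RomSimple} and, as far as we know, have not been improved.

We show that the diffusive scaling is not the limit. Non--degeneracy of the projected covariance gives the endpoint exponents (Theorem~\ref{t:endpoint}). It also gives one full time derivative, integrable in time (Theorem~\ref{t:ac}). When all modes are forced there are time derivatives of every order at every positive time, not only for $f$ but for the law of $u(t)$ itself (Theorem~\ref{t:smooth}). We do not know if $f$ is smooth without this further assumption, see Remark~\ref{r:open}.

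The first result is a short consequence of the integral Fokker--Planck formulation of \cite{RomHolder}. For the second we apply that formulation repeatedly, to the law weighted by a truncation of the drift. The principle that time regularity of the drift improves the density comes from \cite{DebRom,RomSimple}.

For the third result, the Markov property moves an increment of time from the end of the trajectory to a short window in which the solution is regular with overwhelming probability. Flandoli and Romito \cite{FlaRomReg,FlaRomMarkov} used such windows to obtain continuity in the initial condition (see also \cite{DapDeb}). In the first half of the window we change the speed of the clock, as in the parameter trick for analyticity in time \cite{Ang}. In the second half we cancel the resulting perturbation exactly and pay for it with a Girsanov density, as in the couplings of \cite{ArnThaWan}. The cancellation uses a feedback on a growing number of modes, an idea from control theory \cite{LebRob,CorNgu,Xia}; see \cite{LiuXia} for a recent use of null controllability in the study of the strong Feller property. The point of the construction is that the Girsanov density is holomorphic in the increment of time.

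\section{Main results}

\subsection{Notations}

We write $\pi_F$ for the orthogonal projection onto $F$, a star for adjoints, and $\|\mm\|_\TV=\sup_{|\phi|\le1}\int\phi\,d\mm$ for the norm of a finite signed measure. The letter $c$ stands for positive constants that may change from line to line.

\subsubsection{Function spaces}

Let $\Delta_hg=g(\cdot+h)-g$, and let $\Delta_h^n$ be the $n$--th iterate. For $s>0$ and an integer $n>s$,
\[
  \|g\|_{B^s_{1,\infty}}=\|g\|_{L^1}+\sup_{0<|h|\le1}|h|^{-s}\|\Delta_h^ng\|_{L^1}.
\]
An equivalent norm is $\sup_j2^{js}\|Q_jg\|_{L^1}$, where $(Q_j)_{j\ge0}$ are the Littlewood--Paley blocks on $\R^d$ \cite{Tri}. Let $p_t$ be the density of a standard Brownian motion at time $t$. For every finite measure $\mm$ we have \cite[Lemmas 2.1 and 2.4]{BahCheDan}
\begin{equation}\label{e:lp}
  \begin{gathered}
    \|Q_j\mm\|_{L^1}\le c\|\mm\|_\TV,\qquad
    \|\nabla Q_j\mm\|_{L^1}\le c2^j\|Q_j\mm\|_{L^1},\qquad j\ge0,\\
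    \|p_t\star Q_j\mm\|_{L^1}\le c\,\e^{-4^jt/c}\|Q_j\mm\|_{L^1},\qquad j\ge1.
  \end{gathered}
\end{equation}

\subsubsection{Navier--Stokes framework}

We use the usual spaces $H$ and $V$ of divergence free fields \cite{Tem}, the Leray projector $\Pi_L$ and the Stokes operator $A$. Its eigenvalues are $0<\lambda_1\le\lambda_2\le\dots$, with orthonormal eigenvectors $e_k$. The norm and product of $H$ are $\|\cdot\|$ and $\scalar{\cdot,\cdot}$, and $\|u\|_V=\|A^{1/2}u\|$. Put $B(u,v)=\Pi_L(u\cdot\nabla v)$ and $B(u)=B(u,u)$. Since $V\subset L^6$ and $D(A^{1/4})\subset L^3$,
\begin{equation}\label{e:B}
  |\scalar{B(u,v),w}|\le c\|u\|_V\|v\|_V\|A^{1/4}w\|.
\end{equation}
Problem \eqref{e:nse} reads
\begin{equation}\label{e:abs}
  du+(\nu Au+B(u))\,dt=\cov\,dW,\qquad u(0)=x\in H,
\end{equation}
where $W$ is a cylindrical Wiener process on $H$ and $\sigma^2=\Tr(\cov\cov^\star)<\infty$.

\subsection{Weak solutions and Galerkin approximations}

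A \emph{weak solution} is an adapted process, defined on some filtered space carrying $W$, that satisfies \eqref{e:abs} tested against each $e_k$ and has paths in $C([0,\infty);D(A)')\cap L^\infty_{\rm loc}([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$. It has \emph{finite energy} if
\begin{equation}\label{e:energy}
  \E\Bigl[\Bigl(\sup_{[0,T]}\|u\|^2+\int_0^T\|u\|_V^2\,dt\Bigr)^p\Bigr]<\infty
  \qquad\text{for all }p\ge1,\ T>0.
\end{equation}
Let $\pi_N$ be the projection onto $H_N=\Span[e_1,\dots,e_N]$ and $B_N=\pi_NB$. The system
\begin{equation}\label{e:galerkin}
  du^N+(\nu Au^N+B_N(u^N))\,dt=\pi_N\cov\,dW
\end{equation}
has a unique global solution for each initial condition in $H_N$, and is strong Markov. A \emph{Galerkin limit} is a weak solution whose law on $C([0,\infty);D(A)')$ is a limit point of the laws of $u^N$, with $u^N(0)=\pi_Nx$. Galerkin limits exist, have finite energy and satisfy $\sup_t\E\|u(t)\|^2\le c(1+\|x\|^2)$, see \cite{Fla}.

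\subsection{Assumptions on the covariance}

Throughout, $F$ is spanned by finitely many eigenvectors of $A$, and $d=\dim F$. Our basic assumption is
\begin{equation}\label{a:F}
  \pi_F\cov\cov^\star\pi_F\text{ is invertible on }F.
\end{equation}
It is weaker than the condition $F\subset\cov H$ of \cite{RomTime}. For smoothness we ask that
\begin{equation}\label{a:full}
  \e^{-A^\gamma}H\subset\cov H\qquad\text{for some }\gamma\in(0,\tfrac13).
\end{equation}
This holds if $\cov H$ contains the domain of some power of $A$, as is assumed in \cite{DapDeb,FlaRomReg,FlaRomMarkov}. It also holds if $\cov e_k=\sigma_ke_k$ with $\sigma_k\ge c\,\e^{-\lambda_k^\gamma}$. No upper bound on $\cov$ is needed other than $\sigma<\infty$.

Under \eqref{a:full} the operator $\cov^\star$ is injective, so \eqref{a:F} holds for every $F$. Moreover, by the closed graph theorem, there is a bounded operator $\mathcal R$ on $H$ with
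\begin{equation}\label{e:R}
  \cov\mathcal R=\e^{-A^\gamma}.
\end{equation}

\subsection{Regularity in time of the density}

We begin with the endpoint of the estimates in \cite{RomTime}.

\begin{theorem}\label{t:endpoint}
Assume \eqref{a:F}. Let $u$ be a weak solution such that $\Theta_t=1+\sup_{r\le t}\E\|u(r)\|^2$ is finite for all $t$. Then $\pi_Fu(t)$ has a density $f(t)$ for every $t>0$. For $0<s\le t\le s+1$ and $\alpha\in(0,1]$,
\begin{align*}
  \|f(t)-f(s)\|_{L^1}&\le c\,(\Theta_t+s^{-\frac12})\,(t-s)^{\frac12},\\
  \|f(t)-f(s)\|_{B^\alpha_{1,\infty}}&\le c\,(\Theta_t+s^{-\frac12})\,(t-s)^{\frac{1-\alpha}2},
\end{align*}
where $c$ depends only on $F$, $\cov$, $\nu$ and the choice of the Besov norm.
\end{theorem}

This answers the question of \cite{RomTime} about the assumption on the covariance. Under the same assumption, dissipation doubles the exponent in an averaged sense. Set
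\[
  \kappa_\star=\tfrac85\ \text{ on the torus},\qquad
  \kappa_\star=\tfrac32\ \text{ on a bounded domain}.
\]

\begin{theorem}\label{t:ac}
Assume \eqref{a:F} and let $u$ be a weak solution with finite energy. If $0<t_0<T$, $1\le q<\kappa_\star$ and $0<s<1+\kappa_\star/q$, then
\[
  f\in W^{1,q}\bigl(t_0,T;L^1(F)\bigr)\cap L^q\bigl(t_0,T;B^s_{1,\infty}(F)\bigr).
\]
In particular $f:[t_0,T]\to L^1(F)$ is absolutely continuous and differentiable at almost every time, and
\[
  \Bigl(\int_{t_0}^{T-h}\|f(t+h)-f(t)\|_{L^1}^q\,dt\Bigr)^{\frac1q}\le c\,h,
  \qquad 0<h<T-t_0.
\]
\end{theorem}

If every mode is forced, there is no limit to the regularity in time.

\begin{theorem}\label{t:smooth}
Assume \eqref{a:full}. Let $x\in H$, let $u$ be a Galerkin limit, and let $\mu_t$ be the law of $u(t)$ on $H$. Then $t\mapsto\mu_t$ is of class $C^\infty$ on $(0,\infty)$ in the total variation norm. For all $n\ge1$ and $t_0>0$,
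\[
  \sup_{t\ge t_0}\|\partial_t^n\mu_t\|_\TV\le c,
\]
where $c$ depends on $n$, $t_0$ and the coefficients of the equation, and on the solution only through $\|x\|$. Moreover, for every $F$,
\[
  f\in C^\infty\bigl((0,\infty);L^1(F)\bigr)\cap C^\infty\bigl((0,\infty);B^s_{1,\infty}(F)\bigr),
  \qquad 0<s<1+\kappa_\star.
\]
\end{theorem}

Thus on the torus every time derivative of $f$ has almost $\frac{13}5$ derivatives in space. Regularity in time no longer has to be traded for regularity in space.

\begin{remark}\label{r:open}
Assumption \eqref{a:F} is not enough for the statement on $\mu_t$. On the torus $[0,2\pi]^3$, with coordinates $y$, let $F$ be spanned by $(\sin y_2,0,0)$, and take $\cov=\pi_F$ and $x=(\sin2y_2,0,0)$. The non--linearity vanishes on these shear flows, so $u(t)-\e^{-4\nu t}x\in F$ and the laws $\mu_t$ are mutually singular.

For $f$ the question remains open. Under \eqref{a:F} alone we cannot prove any H\"older exponent larger than $\frac12$ at \emph{every} time. We do not claim that $\kappa_\star$, or the bound on $\gamma$, is optimal.
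\end{remark}

In the proofs we take $\nu=1$. Passing to $\nu^{-1}u(t/\nu)$ reduces the problem to this case and only changes the constants.

\section{The estimate at the diffusive scale}\label{s:endpoint}

Here we prove Theorem~\ref{t:endpoint}. We write the Fokker--Planck equation of \cite{RomHolder} for measures and with a weight, since the weight is needed in the next section.

\subsection{A weighted Fokker--Planck equation}

By \eqref{a:F} there is a basis $\xi_1,\dots,\xi_d$ of $F$ with $\scalar{\cov^\star\xi_i,\cov^\star\xi_k}=\delta_{ik}$. Let $X_t\in\R^d$ have components $\scalar{u(t),\xi_i}$. It is the image of $\pi_Fu(t)$ under a fixed isomorphism, so from now on we let $f(t)$ be the density of $X_t$. We have
\[
  dX_t=b(u(t))\,dt+d\beta_t,\qquad
  b^i(u)=-\scalar{u,A\xi_i}+\scalar{M_iu,u}.
\]
Here $\beta^i_t=\scalar{W_t,\cov^\star\xi_i}$ defines a standard Brownian motion, and
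\[
  M_iu=\tfrac12\Pi_L\bigl((\nabla\xi_i+\nabla\xi_i^T)u\bigr).
\]
The fields $\xi_i$ are smooth up to the boundary. Hence $M_i$ is bounded and self--adjoint on $H$, and $|b(u)|\le c(1+\|u\|^2)$.

For a process $Y$ define the measure $\mm_t[Y](E)=\E[Y_t\uno_E(X_t)]$, so that $\|\mm_t[Y]\|_\TV\le\E|Y_t|$. We abbreviate $b(u(t))$ to $b$.

\begin{lemma}\label{l:duhamel}
Let $dY=a\,dt+\scalar{g,dW}$, with $Y_0$ deterministic, and assume that $\E\int_0^t(|a|+\|g\|^2+|Y|^2+|Yb|)\,dr<\infty$. Set $\Gamma^k=\scalar{g,\cov^\star\xi_k}$. Then
\begin{equation}\label{e:duhamel}
  \mm_t[Y]=Y_0\,p_t(\cdot-X_0)+\int_0^tp_{t-r}\star\mm_r[a]\,dr
  -\int_0^t\Div\bigl(p_{t-r}\star\mm_r[Yb+\Gamma]\bigr)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R^d)$ and $U_r=p_{t-r}\star\phi$. Since $\partial_rU+\frac12\Delta U=0$, It\^o's formula for $Y_rU_r(X_r)$ gives
\[
  \E[Y_t\phi(X_t)]=Y_0U_0(X_0)
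  +\E\int_0^t\bigl(a_rU_r(X_r)+(Y_rb_r+\Gamma_r)\cdot\nabla U_r(X_r)\bigr)\,dr.
\]
This is \eqref{e:duhamel} tested against $\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:endpoint}}

Let $G_t=\mm_t[b]$, so that $\|G_r\|_\TV\le c\,\Theta_t$ for $r\le t$. The choice $Y=1$ gives
\begin{equation}\label{e:f}
  f(t)=p_t(\cdot-X_0)+\tilde f(t),\qquad
  \tilde f(t)=-\int_0^t\Div(p_{t-r}\star G_r)\,dr .
\end{equation}
The right--hand side is in $L^1$, so the density exists. By scaling,
\[
  \|\nabla p_r\|_{L^1}\le cr^{-\frac12},\qquad
  \|\partial_r\nabla p_r\|_{L^1}+\|D^3p_r\|_{L^1}\le cr^{-\frac32}.
\]
With $\epsilon=t-s$ we obtain
\[
  \|\tilde f(t)-\tilde f(s)\|_{L^1}
  \le c\,\Theta_t\Bigl(\int_0^\epsilon r^{-\frac12}dr+\int_0^\infty r^{-\frac12}\wedge(\epsilon r^{-\frac32})\,dr\Bigr)
  \le c\,\Theta_t\sqrt\epsilon.
\]
Also $\|p_t-p_s\|_{L^1}\le c(1\wedge\frac\epsilon s)\le c\sqrt{\epsilon/s}$. This proves the first estimate.

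In the same way, as in \cite{RomHolder},
\[
  \|\Delta_h^2f(t)\|_{L^1}
  \le c\,\frac{|h|}{\sqrt t}+c\,\Theta_t\int_0^\infty r^{-\frac12}\wedge(|h|^2r^{-\frac32})\,dr
  \le c\,(\Theta_t+t^{-\frac12})|h|.
\]
The two bounds together give
\[
  \|\Delta_h^2(f(t)-f(s))\|_{L^1}\le c\,(\Theta_t+s^{-\frac12})\,(|h|\wedge\sqrt\epsilon).
\]
The second estimate follows from $|h|\wedge\sqrt\epsilon\le|h|^\alpha\epsilon^{(1-\alpha)/2}$.\qed

\begin{remark}\label{r:sharp}
A bound on the size of the drift cannot give more than $\frac12$. In dimension one take $X_0=0$ and $b_r=\uno_{[1,1+\epsilon]}(r)\sin(\beta_1/\sqrt\epsilon)$. Then $\E\cos(X_1/\sqrt\epsilon)=\e^{-1/(2\epsilon)}$, whereas $\E\cos(X_{1+\epsilon}/\sqrt\epsilon)=-\frac12\e^{-1/2}\sqrt\epsilon+O(\epsilon)$. To go further we must use the equation satisfied by the drift.
\end{remark}

\section{Beyond the diffusive scale}\label{s:ac}

In this section $u$ has finite energy and $T$ is fixed. Constants may depend on $T$ and on finitely many of the moments \eqref{e:energy}. Theorem~\ref{t:ac} rests on the fact that the flux $G$ has more than one derivative in space.

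\begin{proposition}\label{p:flux}
Assume \eqref{a:F}. Let $\kappa=\frac85$ on the torus, and let $\kappa\in(1,\frac32)$ on a bounded domain. Then
\[
  \int_0^T\|Q_jG_t\|_{L^1}\,dt\le c\,2^{-\kappa j},\qquad j\ge0.
\]
\end{proposition}

\subsection{Truncation of the drift}

Put $\varrho=1$ on the torus and $\varrho=\kappa-1<\frac12$ on a bounded domain. Then
\begin{equation}\label{e:M}
  \|A^{\varrho/2}M_iu\|\le c\|u\|_V .
\end{equation}
Indeed, $\Pi_L$ is bounded on $H^1$, so $M_i$ maps $V$ into $H\cap H^1$. On the torus this space is $V$. On a bounded domain we use that $D(A^{\varrho/2})=H\cap H^\varrho$ for $\varrho<\frac12$, see \cite{FujMor}.

Let $\pi_{\le K}$ be the projection onto $H_{\le K}=\Span[e_k:\lambda_k\le K^2]$, where $K\ge1$ is so large that $F\subset H_{\le K}$. Set $v=\pi_{\le K}u$ and $b_K=b(v)$. Since $b^i-b_K^i=\scalar{M_i(u+v),u-v}$, the bound \eqref{e:M} gives
\begin{equation}\label{e:remainder}
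  |b-b_K|\le c\|u\|_V\|A^{-\varrho/2}(u-v)\|\le cK^{-1-\varrho}\|u\|_V^2.
\end{equation}

Let $\varphi$ be a polynomial on $H_{\le K}$ and $\eta=\nabla\varphi(v)\in H_{\le K}$. By the finite dimensional It\^o formula, $Y=\varphi(v)$ satisfies the assumptions of Lemma~\ref{l:duhamel}, with $g=\cov^\star\eta$ and
\[
  a=-\scalar{u,A\eta}-\scalar{B(u),\eta}
  +\tfrac12\Tr\bigl(\cov^\star\pi_{\le K}D^2\varphi(v)\pi_{\le K}\cov\bigr).
\]
By \eqref{e:B},
\begin{equation}\label{e:a}
  |a|\le\|u\|_V\|\eta\|_V+cK^{\frac12}\|u\|_V^2\|\eta\|+\sigma^2\|D^2\varphi(v)\|,
\end{equation}
where the last norm is the operator norm.

\subsection{Proof of Proposition~\ref{p:flux}}

By \eqref{e:lp} we may assume that $j$ is large. Set $\ell=2^{-j}$ and
\[
  \Nc[Y]=\int_0^T\|Q_j\mm_t[Y]\|_{L^1}\,dt,
\]
with a sum over the components if $Y$ is a vector. We have the trivial bound
\begin{equation}\label{e:trivial}
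  \Nc[Y]\le c\,\E\int_0^T|Y|\,dt.
\end{equation}
If $Y$ is as in Lemma~\ref{l:duhamel}, we apply $Q_j$ to \eqref{e:duhamel}, use \eqref{e:lp} and integrate in time. This yields
\begin{equation}\label{e:recursion}
  \Nc[Y]\le c\ell^2\Bigl(|Y_0|+\E\int_0^T|a|\,dt\Bigr)+c\ell\,\Nc[Yb+\Gamma].
\end{equation}
We use \eqref{e:recursion} twice, with a cut--off $K\le\ell^{-1}$ to be chosen at the end.

First take $Y=b_K^i$. Its gradient is $\eta^i=-A\xi_i+2\pi_{\le K}M_iv$, and its Hessian is bounded uniformly in $K$. By \eqref{e:M},
\[
  \|\eta^i\|\le c(1+\|u\|),\qquad\|\eta^i\|_V\le cK^{1-\varrho}(1+\|u\|_V).
\]
So \eqref{e:a} and \eqref{e:energy} give $\E\int_0^T|a|\,dt\le c(K^{1/2}+K^{1-\varrho})$. The $k$--th component of $Yb+\Gamma$ is $Z^{ik}+b_K^i(b^k-b_K^k)$, where
\[
  Z^{ik}=b_K^ib_K^k+\scalar{\cov^\star\eta^i,\cov^\star\xi_k}.
\]
By \eqref{e:remainder}, \eqref{e:trivial} and \eqref{e:recursion},
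\begin{equation}\label{e:first}
  \Nc[b^i]\le\Nc[b_K^i]+cK^{-1-\varrho}
  \le c\ell^2(K^{\frac12}+K^{1-\varrho})+cK^{-1-\varrho}+c\ell\sum_k\Nc[Z^{ik}].
\end{equation}

Next take $Y=Z^{ik}$. This is a polynomial in $v$. Together with its gradient and Hessian, it is bounded by $c(1+\|v\|)^4$, uniformly in $K$. The crude inequality $\|\eta\|_V\le K\|\eta\|$ in \eqref{e:a} gives $\E\int_0^T|a|\,dt\le cK$. We bound the last term of \eqref{e:recursion} by \eqref{e:trivial} and find
\[
  \Nc[Z^{ik}]\le c(\ell^2K+\ell)\le c\ell.
\]
Thus \eqref{e:first} becomes
\[
  \Nc[b]\le c\ell^2(K^{\frac12}+K^{1-\varrho})+cK^{-1-\varrho}.
\]
On the torus choose $K=\ell^{-4/5}$, and on a bounded domain choose $K=\ell^{-1}$. In both cases $\Nc[b]\le c\ell^\kappa$.\qed

\subsection{Proof of Theorem~\ref{t:ac}}

Choose $\kappa$ as in Proposition~\ref{p:flux}, with $q<\kappa$ and $s<1+\kappa/q$. Since $\|Q_jG_t\|_{L^1}\le c$ on $[0,T]$, interpolation gives
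\[
  \|Q_jG\|_{L^q(0,T;L^1)}\le c\,2^{-j\kappa/q}.
\]
By \eqref{e:f}, \eqref{e:lp} and Young's inequality in time, $\|Q_j\tilde f\|_{L^q(0,T;L^1)}\le c\,2^{-j(1+\kappa/q)}$. On $[t_0,T]$ the Gaussian term of \eqref{e:f} is bounded in every $W^{n,1}$. Therefore
\begin{equation}\label{e:blocks}
  \|Q_jf\|_{L^q(t_0,T;L^1)}\le c\,2^{-j(1+\kappa/q)},
\end{equation}
and summing over $j$ proves the Besov estimate.

It\^o's formula, applied to the kernel of $Q_j$, gives $\partial_tQ_jf=\frac12\Delta Q_jf-\Div Q_jG$. Hence
\[
  \|\partial_tQ_jf\|_{L^q(t_0,T;L^1)}\le c\,2^{-j(\kappa/q-1)}.
\]
This is summable because $q<\kappa$. So $f=\sum_jQ_jf$ converges in $W^{1,q}(t_0,T;L^1)$. The remaining claims follow, since $f$ is continuous by Theorem~\ref{t:endpoint} and is therefore the Bochner integral of its derivative.\qed

\begin{remark}
The proof allows a random initial condition satisfying \eqref{e:energy}. The first term of \eqref{e:duhamel} is then $p_t\star\mm_0[Y]$. For a stationary solution with finite energy, \eqref{e:blocks} with $q=1$ shows that $f\in B^{1+\kappa}_{1,\infty}$. On the torus this is $B^{13/5}_{1,\infty}$.
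\end{remark}

\section{Smoothness in time}\label{s:smooth}

We now assume \eqref{a:full} and fix a number $a$ such that
\begin{equation}\label{e:choice}
  \frac\gamma{1-\gamma}<a<\frac12.
\end{equation}
This is possible because $\gamma<\frac13$. Let $P_t$ be the transition semigroup of \eqref{e:galerkin}. Until the passage to the limit we write $u$ for $u^N$, and \emph{no constant depends on $N$}. The main step is a bound on time increments of every order within a short window.

\begin{proposition}\label{p:window}
There are $\delta>0$ and $c_\star>0$, and for each $n\ge1$ a constant $c_n$, with the following property. Let $\tau\in(0,\frac12]$, let $y\in H_N$ satisfy $(2\tau)^{1/4}\|y\|_V\le\delta$, and let $\psi$ be measurable with $|\psi|\le1$. Then for all $h>0$,
\[
  \Bigl|\sum_{k=0}^n(-1)^{n-k}\binom nkP_{2\tau+kh}\psi(y)\Bigr|
  \le c_n\bigl(h^n\e^{c_n\tau^{-a}}+\e^{-c_\star\tau^{-1/2}}\bigr).
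\]
\end{proposition}

\subsection{Linear estimates}

We complexify all spaces and extend $B$ bilinearly. For an interval $I$ we write $\|v\|_I=\|v\|_{L^4(I;V)}$.

\begin{lemma}\label{l:linear}
There is $c_0\ge1$ such that the following holds on every interval $I=[t_1,t_2)$, for $H_N$--valued functions.
\begin{enumerate}
\item Let $L(t)$ be real, diagonal in the basis $(e_k)$ and locally bounded on $I$, with $L(t)\ge\frac12A$. If $\dot v+L(t)v=B_N(v_1,v_2)$ and $v(t_1)=0$, then
\[
  \sup_I\|A^{1/4}v\|+\|v\|_I\le c_0\|v_1\|_I\|v_2\|_I.
\]
\item If $\dot v+Av=Av_1$ and $v(t_1)=0$, then $\|v\|_I\le c_0\|v_1\|_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply by $A^{1/2}\bar v$ and use \eqref{e:B}. This gives
\[
  \frac d{dt}\|A^{1/4}v\|^2+\frac12\|A^{3/4}v\|^2\le c\|v_1\|_V^2\|v_2\|_V^2 .
\]
Integrate, and use $\|v\|_V^4\le\|A^{1/4}v\|^2\|A^{3/4}v\|^2$.

For (2) we use de Simon's theorem \cite{Sim}: if $A$ is positive and self--adjoint on a Hilbert space and $1<p<\infty$, the map $v_1\mapsto\int_0^tA\e^{-(t-r)A}v_1(r)\,dr$ is bounded on $L^p(0,\infty)$ with values in that space. We apply it in $V$ with $p=4$ and restrict it to the invariant subspace $H_N$.
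\end{proof}

Set $\delta=1/(100c_0)$, and fix $\tau$, $y$ and $\psi$ as in the proposition. Let $u$ solve \eqref{e:galerkin} with $u(0)=y$, and define
\[
  z(t)=\int_0^t\e^{-(t-r)A}\pi_N\cov\,dW_r,\qquad
  \theta=2\tau\wedge\inf\{t:\|z\|_{[0,t]}\ge\delta\}.
\]
Consider the events
\[
  \Omega_1=\{\theta>\tau,\ \tau^{1/4}\|z(\tau)\|_V\le\delta\}\in\mathscr F_\tau,
  \qquad\Omega_2=\Omega_1\cap\{\theta=2\tau\}.
\]

\begin{lemma}\label{l:tail}
We have $\Prob[\Omega_2^c]\le c\exp(-\tau^{-1/2}/c)$.
\end{lemma}

\begin{proof}
For every $t$,
\[
  \E\|z(t)\|_V^2\le\sum_k\lambda_k\|\cov^\star e_k\|^2\int_0^\infty\e^{-2\lambda_kr}\,dr\le\sigma^2.
\]
Since $z(t)$ is Gaussian, $(\E\|z(t)\|_V^p)^{1/p}\le\sigma\sqrt p$ for $p\ge4$. By Minkowski's inequality, both $\|z\|_{[0,2\tau]}$ and $\tau^{1/4}\|z(\tau)\|_V$ have $L^p(\Prob)$ norm at most $(2\tau)^{1/4}\sigma\sqrt p$. For small $\tau$, apply Markov's inequality with $p$ a small multiple of $\tau^{-1/2}$. For the other values of $\tau$, enlarge $c$.
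\end{proof}

\subsection{The change of clock}

Let $\mathcal Iv(t)=\int_0^t\e^{-(t-r)A}v(r)\,dr$. For complex $\zeta$ with $|\zeta|<\delta$, consider pathwise on $[0,\theta]$ the equation
\begin{equation}\label{e:clock}
  u^\zeta=\e^{-tA}y+\sqrt{1+\zeta}\,z
  -\mathcal I\bigl(\zeta Au^\zeta+(1+\zeta)B_N(u^\zeta)\bigr).
\end{equation}
For real $\zeta$ this is the mild form of
\begin{equation}\label{e:speed}
  du^\zeta+(1+\zeta)\bigl(Au^\zeta+B_N(u^\zeta)\bigr)\,dt=\sqrt{1+\zeta}\,\pi_N\cov\,dW,
\end{equation}
which is the Galerkin system run at speed $1+\zeta$.

\begin{lemma}\label{l:clock}
Equation \eqref{e:clock} has a solution with $\|u^\zeta\|_{[0,\theta]}\le4\delta$, and $u^0=u$. On $\Omega_1$ the difference $w_0^\zeta=u^\zeta(\tau)-u(\tau)$ is $\mathscr F_\tau$--measurable, holomorphic in $\zeta$ and real for real $\zeta$. Moreover
\begin{equation}\label{e:trace}
  \|\e^{-(\cdot-\tau)A}w_0^\zeta\|_{[\tau,2\tau]}\le\delta.
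\end{equation}
\end{lemma}

\begin{proof}
Both $\e^{-tA}y$ and $z$ have norm at most $\delta$ in $L^4(0,\theta;V)$. On the ball of radius $4\delta$ of this space, Lemma~\ref{l:linear} bounds the right--hand side of \eqref{e:clock} by $3\delta+36c_0\delta^2\le4\delta$, and its Lipschitz constant by $17c_0\delta<\frac12$. So the Picard iterates starting from $0$ converge, uniformly in $\zeta$.

Each iterate is holomorphic in $\zeta$, is real for real $\zeta$, and at time $t$ depends only on $z|_{[0,t]}$. By \eqref{e:clock} the limit is continuous in time, and its values have the same three properties. Uniqueness for \eqref{e:galerkin} gives $u^0=u$.

Finally, for $t\in[\tau,2\tau]$,
\begin{multline*}
  \e^{-(t-\tau)A}w_0^\zeta=(\sqrt{1+\zeta}-1)\,\e^{-(t-\tau)A}z(\tau)\\
  -\mathcal I\Bigl(\uno_{[0,\tau]}\bigl(\zeta Au^\zeta+(1+\zeta)B_N(u^\zeta)-B_N(u)\bigr)\Bigr)(t).
\end{multline*}
By the definition of $\Omega_1$ and Lemma~\ref{l:linear}, the norm in \eqref{e:trace} is at most $\delta^2+(4+32+16)c_0\delta^2\le\delta$.
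\end{proof}

\subsection{Cancelling the perturbation}

We next steer $w_0^\zeta$ to zero by time $2\tau$, before any singularity can amplify it.

\begin{lemma}\label{l:control}
For $|\zeta|<\delta$ there are progressively measurable processes $g^\zeta$ on $[0,2\tau]$, which vanish unless $\Omega_1$ occurs and $t\in[\tau,\theta)$, with the following properties.
\begin{enumerate}
\item The map $\zeta\mapsto g^\zeta\in L^2(0,2\tau;H)$ is holomorphic, it is real for real $\zeta$, and
\[
  \|g^\zeta\|_{L^2(0,2\tau;H)}\le c\,|\zeta|\exp\bigl(\tfrac1{2a}\tau^{-a}\bigr)\qquad\text{almost surely.}
\]
\item On $\Omega_1$ the problem
\begin{equation}\label{e:controlled}
  \dot w+Aw+B_N(u+w)-B_N(u)=\pi_N\cov g^\zeta,\qquad w(\tau)=w_0^\zeta,
\end{equation}
has a solution on $[\tau,\theta)$. On $\Omega_2$ this solution tends to $0$ as $t\uparrow2\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in[\tau,2\tau)$ set
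\[
  \Lambda(t)=(2\tau-t)^{-1-a},\qquad
  J(t)=\frac12\int_\tau^t\Lambda\,dr=\frac{(2\tau-t)^{-a}-\tau^{-a}}{2a}.
\]
By functional calculus define $L(t)=\max(A,\Lambda(t))-\frac12\Lambda(t)$, so that $L(t)\ge\frac12A$. On $\Omega_1$, and on the interval $I=[\tau,\theta)$, we solve
\begin{equation}\label{e:eta}
  \dot\eta+L(t)\eta+B_N(u,\eta)+B_N(\eta,u)+\e^{-J}B_N(\eta)=0,\qquad\eta(\tau)=w_0^\zeta.
\end{equation}
The free evolution of $w_0^\zeta$ under $L$ is dominated, mode by mode, by $\e^{-(t-\tau)A/2}w_0^\zeta$. By \eqref{e:trace} its norm $\|\cdot\|_I$ is at most $2^{1/4}\delta\le2\delta$. Recall that $\|u\|_I\le4\delta$. On the ball $\|\eta\|_I\le4\delta$, Lemma~\ref{l:linear} bounds the Duhamel map of \eqref{e:eta} by $2\delta+48c_0\delta^2\le4\delta$, and its Lipschitz constant by $16c_0\delta<\frac12$.

As in Lemma~\ref{l:clock}, Picard iteration gives a solution $\eta^\zeta$ with $\|\eta^\zeta\|_I\le4\delta$. It is adapted, holomorphic in $\zeta$ and real for real $\zeta$. We have $\eta^0=0$ because $w_0^0=0$. By Lemma~\ref{l:linear}(1), $\eta^\zeta$ is bounded on $I$.

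With $\mathcal R$ as in \eqref{e:R}, define
\[
  w=\e^{-J}\eta^\zeta,\qquad g^\zeta=-\mathcal R\,\e^{A^\gamma}(\Lambda-A)_+w\qquad\text{on }I,
\]
and $g^\zeta=0$ otherwise. Then $\pi_N\cov g^\zeta=-(\Lambda-A)_+w$. Since $\max(A,\Lambda)=A+(\Lambda-A)_+$, equation \eqref{e:eta} turns into \eqref{e:controlled}. On $\Omega_2$ we have $w(t)\to0$, because $J(t)\to\infty$. This proves (2).

The operator $(\Lambda-A)_+$ vanishes on the modes with $\lambda_k\ge\Lambda$. Hence
\[
  \|g^\zeta(t)\|\le c\,\Lambda\,\e^{\Lambda^\gamma-J}\|\eta^\zeta(t)\|
  \le c\,\e^{\frac1{2a}\tau^{-a}}\|\eta^\zeta(t)\|
  \sup_{0<r\le1}r^{-1-a}\exp\Bigl(r^{-\gamma(1+a)}-\frac{r^{-a}}{2a}\Bigr).
\]
The supremum is finite, since $\gamma(1+a)<a$ by \eqref{e:choice}. So $\|g^\zeta\|_{L^2(0,2\tau;H)}\le c\exp(\frac1{2a}\tau^{-a})$ for $|\zeta|<\delta$. As $g^0=0$, the Schwarz lemma gives (1).
\end{proof}

\subsection{Proof of Proposition~\ref{p:window}}

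By Lemma~\ref{l:control} there is a deterministic radius
\[
  r_\tau=c^{-1}\exp\bigl(-\tfrac1{2a}\tau^{-a}\bigr)\le\delta
\]
such that $\|g^\zeta\|_{L^2(0,2\tau;H)}\le1$ for $|\zeta|<r_\tau$. For these $\zeta$, with $\scalar{\cdot,\cdot}$ extended bilinearly, set
\[
  Z^\zeta=\exp\Bigl(-\int_0^{2\tau}\scalar{g^\zeta,dW}-\frac12\int_0^{2\tau}\scalar{g^\zeta,g^\zeta}\,dt\Bigr),
  \qquad\Phi(\zeta)=\E\bigl[Z^\zeta\psi(u(2\tau))\bigr].
\]
The variable $|Z^\zeta|^2$ is the stochastic exponential of $-2\int\scalar{\operatorname{Re}g^\zeta,dW}$ multiplied by $\exp(\int\|g^\zeta\|^2dt)$. Therefore $\E|Z^\zeta|^2\le\e$.

By Cauchy's formula, $g^\zeta=\sum_k\zeta^kg_k$, where each $g_k$ is progressively measurable and $\|g_k\|_{L^2(0,2\tau;H)}\le r_\tau^{-k}$. By It\^o's isometry, the power series $\sum_k\zeta^k\int\scalar{g_k,dW}$ almost surely has radius of convergence at least $r_\tau$. So $Z^\zeta$ has a version that is holomorphic in $\zeta$. By the $L^2$ bound and the theorems of Fubini and Morera, $\Phi$ is holomorphic on $\{|\zeta|<r_\tau\}$, and $|\Phi|\le2$.

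Now let $\zeta$ be real. By Girsanov's theorem, $\widetilde W=W+\int_0^\cdot g^\zeta\,dt$ is a cylindrical Wiener process under $Z^\zeta\Prob$. Let $\tilde u$ start from $y$ and solve \eqref{e:speed} on $[0,\tau]$ and \eqref{e:galerkin} on $[\tau,2\tau]$, in both cases driven by $\widetilde W$. Brownian scaling and the Markov property give
\[
  \E\bigl[Z^\zeta\psi(\tilde u(2\tau))\bigr]=P_{(2+\zeta)\tau}\psi(y).
\]
On $\Omega_1$, pathwise uniqueness shows that $\tilde u=u^\zeta$ on $[0,\tau]$ and, by \eqref{e:controlled}, that $\tilde u=u+w$ on $[\tau,\theta)$. So $\tilde u(2\tau)=u(2\tau)$ on $\Omega_2$. By the Cauchy--Schwarz inequality and Lemma~\ref{l:tail},
\begin{equation}\label{e:approx}
  |P_{(2+\zeta)\tau}\psi(y)-\Phi(\zeta)|\le4\,\Prob[\Omega_2^c]^{\frac12}\le c\,\e^{-c_\star\tau^{-1/2}}.
\end{equation}

If $nh\le\frac12\tau r_\tau$, Cauchy's estimates give $|\Delta^n_{h/\tau}\Phi(0)|\le2\,n!\,(2h/(\tau r_\tau))^n$. We combine this with \eqref{e:approx} at the points $\zeta=kh/\tau$, $0\le k\le n$. If $nh>\frac12\tau r_\tau$, we use instead the trivial bound $2^n\le(4nh/(\tau r_\tau))^n$. Since $(\tau r_\tau)^{-1}\le c\,\e^{c\tau^{-a}}$, the proposition follows in both cases.\qed

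\subsection{Proof of Theorem~\ref{t:smooth}}

Fix $t_0>0$ and $n\ge2$, and let $u=u^N$ start from $\pi_Nx$. Constants may now depend on $n$, $t_0$ and $\|x\|$.

\emph{Step 1: finding a window.} By It\^o's formula,
\[
  2\int_0^t\|u\|_V^2\,dr\le\|x\|^2+\sigma^2t+\mathsf M_t,\qquad
  \mathsf M_t=2\int_0^t\scalar{u,\cov\,dW}.
\]
With $\epsilon_0=\lambda_1/(2\sigma^2)$, the quadratic variation satisfies $\frac{\epsilon_0}2[\mathsf M]_t\le\int_0^t\|u\|_V^2\,dr$. Since $\exp(\epsilon_0\mathsf M-\frac12\epsilon_0^2[\mathsf M])$ is a supermartingale,
\[
  \E\exp\Bigl(\epsilon_0\int_0^t\|u\|_V^2\,dr\Bigr)\le\exp\bigl(\epsilon_0(\|x\|^2+\sigma^2t)\bigr).
\]
For $\tau\le\frac12\wedge\frac{t_0}4$ let $T_\tau=\inf\{t\ge0:(2\tau)^{1/4}\|u(t)\|_V\le\delta\}$. On the event $\{T_\tau>t_0/2\}$ we have $\int_0^{t_0/2}\|u\|_V^2\,dr\ge\frac12t_0\delta^2(2\tau)^{-1/2}$. Hence
\begin{equation}\label{e:entrance}
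  \Prob[T_\tau>t_0/2]\le c\exp(-\tau^{-1/2}/c).
\end{equation}

\emph{Step 2: increments of the law.} Let $|\phi|\le1$, $t\ge t_0$ and $s\ge0$. On $\{T_\tau\le t_0/2\}$ the strong Markov property gives
\[
  \E[\phi(u(t+s))\,|\,\mathscr F_{T_\tau}]=(P_{2\tau+s}\psi)(u(T_\tau)),
  \qquad\psi=P_{t-T_\tau-2\tau}\,\phi .
\]
The function $\psi$ is bounded by $1$ and does not depend on $s$. Apply Proposition~\ref{p:window} for each value of $(T_\tau,u(T_\tau))$, and use \eqref{e:entrance} on the complementary event. With differences taken in the variable $t$, we obtain
\[
  \bigl|\Delta_h^n\E[\phi(u(t))]\bigr|\le c\bigl(h^n\e^{c\tau^{-a}}+\e^{-c'\tau^{-1/2}}\bigr)
\]
for some $c'>0$. For small $h$ choose $\tau^{-1/2}=\frac n{c'}\log\frac1h$. The second term is then $h^n$. The first is $h^n\exp(c(\log\frac1h)^{2a})$, and $2a<1$. For the other values of $h$ the trivial bound $2^n$ suffices. Therefore
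\begin{equation}\label{e:increments}
  \bigl|\Delta_h^n\E[\phi(u(t))]\bigr|\le c\,h^{n-\frac12},\qquad t\ge t_0,\quad h>0,
\end{equation}
uniformly in $N$ and $\phi$.

\emph{Step 3: the limit.} Let $\mathscr C$ be the class of continuous functions of finitely many coordinates $\scalar{\cdot,e_k}$ that are bounded by $1$. This class is norming for $\|\cdot\|_\TV$ on $H$. If $\phi\in\mathscr C$, then \eqref{e:increments} passes to every Galerkin limit, and $k_\phi(t)=\int\phi\,d\mu_t$ is continuous.

We recall the characterization of H\"older spaces by differences (see for instance \cite[Chapter 2]{DevLor}). A bounded continuous function $k$ on a half--line with $|\Delta_h^nk|\le Ch^{n-1/2}$ has $n-1$ continuous derivatives, and they are bounded by a constant, depending only on $n$, times $C+\|k\|_\infty$. Since $n$ is arbitrary, each derivative of $k_\phi$ is bounded on $[t_0,\infty)$, uniformly in $\phi\in\mathscr C$.

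The bound on $k_\phi''$ shows that the difference quotients of $\mu_t$ are Cauchy in total variation. So $\partial_t\mu_t$ exists in norm, and $\int\phi\,d(\partial_t\mu_t)=k_\phi'(t)$. Iterating this argument proves the statement on $\mu_t$. Taking images under $\pi_F$ is linear and does not increase the norm, so $f\in C^\infty((0,\infty);L^1)$.

\emph{Step 4: Besov norms.} Let $I=[t_0,T]$. For a smooth function $k$ with values in a Banach space, for $0\le n<m$ and for $0<\epsilon\le|I|$,
\[
  \sup_I\|k^{(n)}\|\le c\Bigl(\epsilon^{-n-1}\int_I\|k\|\,dt+\epsilon^{m-n}\sup_I\|k^{(m)}\|\Bigr).
\]
To see this, reduce to scalar functions by duality, compare $k$ with its Taylor polynomial of degree $m-1$ on an interval of length $\epsilon$, and use the equivalence of norms on polynomials of that degree.

Take $k=Q_jf$, with values in $L^1$. By Step 3, $\sup_I\|k^{(m)}\|\le c$ uniformly in $j$. By \eqref{e:blocks} with $q=1$, $\int_I\|k\|\,dt\le c\,2^{-j(1+\kappa)}$. Given $s<s'<1+\kappa$, choose $\epsilon=|I|\,2^{-j(1+\kappa-s')/(n+1)}$, and then $m$ large. This gives
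\[
  \sup_I\|\partial_t^nQ_jf\|_{L^1}\le c\,2^{-js'}.
\]
Hence $\sum_jQ_jf$ converges in $C^n(I;B^s_{1,\infty})$ for every $n$. As $\kappa$ may be taken arbitrarily close to $\kappa_\star$, the proof is complete.\qed

\begin{remark}
For more regular data the noise may be analytic in space. Suppose that $x\in V$ and $\Tr(\cov^\star A\cov)<\infty$. Then $T_\tau=0$ for small $\tau$, uniformly in $N$. Moreover $\E\|z(t)\|_V^2\le ct$, so Lemma~\ref{l:tail} holds with $\tau^{-3/2}$ in place of $\tau^{-1/2}$. The same proof then works for any $a\in(\frac\gamma{1-\gamma},\frac32)$. In this case the conclusions of Theorem~\ref{t:smooth} hold for every $\gamma<\frac35$, with constants depending on $\|x\|_V$. This includes $\cov=\e^{-\sqrt A}$.
\end{remark}

\end{document}
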